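\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\Z}{\mathbb{Z}}

\title{\bf Optimal Worst-Case and Average Round Complexity\\ for List Coloring Graphs on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2019, Postle gave a deterministic distributed algorithm that colors an $n$-vertex graph on a fixed surface from lists of size five, when this is possible, in $O(\log n)$ rounds of the LOCAL model. It also handles lists of size four in triangle-free graphs and lists of size three in graphs of girth at least five. We strengthen this theorem in three ways, for all three list sizes.

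First, we show that the round complexity for Euler genus $g\le n$ is $\Theta(\log n+g)$, with absolute constants, and that this is attained in the CONGEST model. Second, we show that in the LOCAL model $O((\nu+1)\log n)$ rounds suffice for every graph with at most $\nu$ disjoint non-planar subgraphs.

Third, and mainly, we show that in graphs of bounded degree very few vertices need logarithmic time. On a fixed surface, all but $2^{-t}n$ vertices can output their final colors and halt within $O(t+\log^* n)$ rounds, simultaneously for all $t$. The average number of rounds per vertex is then $O(\log^* n)$, which is best possible, and with randomization it is $O(1)$. The proof uses circle packings to show that colorings of planar graphs can be extended so that each new color depends on boundedly many old colors, and usually on none.
\end{abstract}

\section{Introduction}

\noindent{\bf List Coloring Graphs on Surfaces.}
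Given a list $L(v)$ of colors for each vertex $v$ of a graph $G$, an \emph{$L$-coloring} is a proper coloring in which every vertex receives a color from its list. The assignment $L$ is of \emph{type 345} if, for some $k\in\{3,4,5\}$, all lists have size at least $k$ and the girth of $G$ is at least $8-k$. A planar graph can be colored from every such assignment. Thomassen proved this for $k=5$ in 1994~\cite{Th94} and for $k=3$ in 1995~\cite{Th95}, and the case $k=4$ follows from Euler's formula.

On other surfaces a coloring need not exist. Its existence can be decided in linear time on each fixed surface, as shown by Dvo\v{r}\'ak and Kawarabayashi~\cite{DK} and by Postle and Thomas~\cite{PT}. Postle~\cite{Postle} showed how to find one in linear time.

\medskip
\noindent{\bf Distributed Algorithms.}
In the LOCAL model the vertices of $G$ are processors, and they exchange messages with their neighbors in synchronous rounds. Local computation is free. In the CONGEST model each message is limited to $O(\log n)$ bits, where $n=v(G)\ge2$ is the number of vertices. Identifiers and colors are integers with $O(\log n)$ bits. At the start a vertex knows $n$, $k$, its identifier and its list. Our algorithms are given neither an embedding nor the genus.

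Goldberg, Plotkin and Shannon~\cite{GPS} colored planar graphs with seven colors in $O(\log n)$ rounds. Six colors were reached by Aboulker, Bonamy, Bousquet and Esperet~\cite{ABBE} in $O(\log^3n)$ rounds, and by Chechik and Mukhtar~\cite{CM} in $O(\log n)$ rounds. Postle~\cite{Postle} then proved that on each fixed surface $O(\log n)$ rounds of the LOCAL model suffice for every type 345 assignment that admits a coloring. Moore, Postle and Turner~\cite{MPT} obtained the same bound, for lists of size five, in graphs whose balls of a suitable logarithmic radius have no $K_5$ minor.

The constant hidden in Postle's bound is at least exponential in the genus. He suggested, without proof, that his algorithm should work in the CONGEST model. Our first two results treat that model and determine the dependence on the genus.

\begin{theorem}\label{Worst}
There is a deterministic CONGEST algorithm that, given a graph $G$ of Euler genus $g$ and a type 345 assignment $L$ for which $G$ is $L$-colorable, finds an $L$-coloring in $O(\log n+g)$ rounds. The implied constant is absolute.
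\end{theorem}

\begin{theorem}\label{Lower}
Let $k\in\{3,4,5\}$, let $n$ be large and let $0\le g\le n$. Every deterministic LOCAL algorithm that $k$-colors all $k$-colorable $n$-vertex graphs of girth at least five and Euler genus at most $g$ needs $\Omega(\log n+g)$ rounds.
\end{theorem}

In the LOCAL model we can dispense with the surface. Let $\nu(G)$ be the largest number of vertex-disjoint non-planar subgraphs of $G$. This is at most the Euler genus and can be far smaller. For example, adding a universal vertex to a planar graph gives $\nu\le1$, while the genus can become linear in $n$.

\begin{theorem}\label{Packing}
There is a deterministic LOCAL algorithm that, given any graph $G$ and a type 345 assignment $L$ for which $G$ is $L$-colorable, finds an $L$-coloring in $O((\nu(G)+1)\log n)$ rounds. The implied constant is absolute.
\end{theorem}

\noindent{\bf Average Round Complexity.}
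By a theorem of Linial~\cite{Linial}, the term $\log n$ is needed already for trees of bounded degree. That theorem, however, only says that \emph{some} vertex must wait so long. Feuilloley~\cite{Feu} initiated the study of the \emph{node-averaged complexity}, the mean over all vertices of the round in which the vertex finishes. He showed that it is $\Omega(\log^*n)$ for deterministically coloring a cycle with a constant number of colors.

Barenboim and Tzur~\cite{BT} obtained sublogarithmic averages for graphs of bounded arboricity, using considerably more colors than we allow. Balliu, Brandt, Kuhn, Olivetti and Schmid~\cite{BBKOS} proved that on trees of bounded degree, every locally checkable problem solvable in $O(\log n)$ rounds has node-averaged complexity $O(\log^*n)$. In Postle's algorithm no vertex is colored until the recursion has reached its last level, so its node-averaged complexity is $\Theta(\log n)$.

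Our main result is the following.

\begin{theorem}\label{Main}
For every $\Delta$ there are a constant $B$ and a deterministic CONGEST algorithm with the following property. Let $G$ have maximum degree at most $\Delta$ and Euler genus $g$, and let $L$ be a type 345 assignment for which $G$ is $L$-colorable. Then the algorithm finds an $L$-coloring, and
\begin{enumerate}
\item[(i)] every vertex halts within $B(\log n+g)$ rounds;
\item[(ii)] for every integer $t\ge0$, at most $Bn\bigl(2^{-t}+(g/n)^{1/B}\bigr)$ vertices are still running after $B(t+\log^*n)$ rounds.
\end{enumerate}
\end{theorem}

Halting is meant in the strong sense: a vertex that has halted has output its final color and relays no further messages.

\begin{corollary}\label{Average}
For graphs of bounded degree on a fixed surface, finding an $L$-coloring for a type 345 assignment that admits one has deterministic node-averaged complexity $O(\log^*n)$. There is also a randomized algorithm that never errs and has expected node-averaged complexity $O(1)$.
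\end{corollary}

The deterministic bound is optimal by Feuilloley's theorem. The randomized bound says that the running times of all the vertices add up to $O(n)$ in expectation. Theorems~\ref{Worst} and~\ref{Packing} need no bound on the degrees. We have not been able to remove that bound from Theorem~\ref{Main}, and we leave open whether this is possible.

\section{Proof Overview and Algorithms}

\noindent{\bf Proof Overview.}
Postle's algorithm repeatedly removes small sets of vertices to which every coloring of the remaining graph extends. Theorems~\ref{Worst} and~\ref{Packing} use the same plan. The extra ingredient is that the size of these sets can be made independent of the genus (Lemma~\ref{Pockets}).

Theorem~\ref{Main} requires more. A removed vertex waits for the colors of several surviving vertices. Each of those later waits for several others, and so on. For the vertex to finish early, this branching process has to die out. We force it to do so in three steps.

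The first step is a structure theorem (Theorem~\ref{Structure}). It arranges a planar graph in levels, to be colored from the top down, so that each vertex waits, directly or indirectly, for boundedly many vertices on each level. The second step is a coloring theorem (Theorem~\ref{Rules}). It cuts these narrow chains of dependence at random places. The third step is the analysis of the algorithm. A survivor may have many vertices waiting for it, so it is not enough to count survivors. We also control an $\ell^p$-norm of their loads, for $p$ slightly larger than one, and apply H\"older's inequality.

From now on we fix $k\in\{3,4,5\}$. All graphs that we color have girth at least $8-k$, and $L$ denotes an assignment of lists of size at least $k$. We write $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$.

\subsection{Deletable Sets}

\begin{definition}[\cite{Postle}]
A set $D\subseteq V(G)$ is \emph{deletable} in $G$ if $G[D]$ is colorable from all lists in which each $v\in D$ has at least $k-|N(v)\setminus D|$ colors.
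\end{definition}

If $D$ is deletable, then every $L$-coloring of $G-D$ extends to $G$. The following facts are immediate; for the second, color $D'$ before $D$.
\begin{enumerate}
\item[(D1)] If $D$ is deletable in $G$, then so is each component of $G[D]$. Moreover $D\cap V(G')$ is deletable in every induced subgraph $G'$ of $G$.
\item[(D2)] If $D$ is deletable in $G$ and $D'$ is deletable in $G-D$, then $D\cup D'$ is deletable in $G$.
\end{enumerate}

We use one deep result on coloring. It rests on the theory of hyperbolic families~\cite{PT}.

\begin{theorem}[Postle~{\cite[Corollary 5.12]{Postle}}]\label{Iso}
There is an absolute constant $c\ge1$ with the following property. If $G$ has Euler genus $g$, $P\subseteq V(G)$, and no nonempty deletable set is disjoint from $P$, then $v(G)\le c(|P|+g)$.
\end{theorem}

By (D1) and (D2), the union of all deletable sets disjoint from $P$ is deletable. We denote its complement by $\hull_G(P)$. By (D2), every nonempty deletable set of $G[\hull_G(P)]$ meets $P$. Suppose that $G$ is planar, that $Z\subseteq\hull_G(P)$, and that no vertex of $Z\setminus P$ has a neighbor in $\hull_G(P)\setminus Z$. Then Theorem~\ref{Iso}, applied to $G[Z]$, gives
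\begin{equation}\label{Local}
|Z|\le c\,|Z\cap P|.
\end{equation}
In particular, $|\hull_G(P)|\le c|P|$ when $G$ is planar.

Djidjev and Venkatesan~\cite{DV} showed that an $n$-vertex graph of Euler genus $g$ can be made planar by removing $O(\sqrt{gn})$ vertices. Lipton and Tarjan~\cite{LT} showed that removing $O(n/\sqrt m)$ vertices from a planar graph can leave components of order at most $m$. Together these give the following.

\begin{theorem}[\cite{DV,LT}]\label{Sep}
There is an absolute constant $c_1\ge 1$ with the following property. Let $0<\varepsilon<1$ and $m\ge c_1/\varepsilon^2$. Every graph of Euler genus $g$ with $n\ge mg$ vertices has a set of at most $\varepsilon n$ vertices whose removal leaves a planar graph with components of order at most $m$.
\end{theorem}

Fix $C=\lceil 100c_1c^2\rceil$. A \emph{pocket} of $G$ is a set of at most $C$ vertices, each of degree at most $C$ in $G$, that induces a connected subgraph.

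\begin{lemma}\label{Pockets}
Let $G$ have $n$ vertices and Euler genus $g$, and let $P\subseteq V(G)$. If $n\ge C(g+|P|)$, then at least $n/C$ vertices lie in deletable pockets disjoint from $P$.
\end{lemma}

\begin{proof}
Let $Y$ be the set of these vertices, and let $X_1$ be given by Theorem~\ref{Sep} with $\varepsilon=1/(8c)$ and $m=C$. Let $X_2$ be the set of vertices of degree more than $C$. Euler's formula gives $e(G)\le3(n+g)\le6n$, so $|X_2|\le12n/C\le\varepsilon n$.

No nonempty deletable set avoids $X_1\cup X_2\cup P\cup Y$, since its components would be deletable pockets and so would lie in $Y$. Theorem~\ref{Iso} now gives $n\le c(3\varepsilon n+|Y|)$. Hence $|Y|\ge n/(2c)\ge n/C$.
\end{proof}

\subsection{A Structure Theorem for Planar Graphs}

Suppose that each vertex $v$ has an integer \emph{level} $\ell(v)\ge0$. We call $u$ an \emph{ancestor} of $v$ if there is a path from $v$ to $u$ along which the level never decreases. Every vertex is its own ancestor.

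\begin{theorem}\label{Structure}
For every $\Delta$ there is a positive integer $a$ with the following property. The vertices of any planar graph $G$ of maximum degree at most $\Delta$ can be given levels $\ell(v)$ and distinct points $x_v\in\mathbb R^2$ such that:
\begin{enumerate}
\item[(L1)] the levels of adjacent vertices differ by at most $a$;
\item[(L2)] every disk of radius $2^j$ contains at most $a$ points $x_v$ with $\ell(v)=j$;
\item[(L3)] the vertices of level $j$ form a deletable set in the subgraph induced by the vertices of level at least $j$;
\item[(L4)] if $u$ is an ancestor of $v$, then $|x_u-x_v|\le8\cdot2^{\ell(u)}$.
\end{enumerate}
\end{theorem}

By (L2) and (L4), a vertex has boundedly many ancestors on each level.

\subsection{A Coloring Theorem}

\begin{definition}
Let $S\subseteq V(G)$. An \emph{extension rule} from $S$ to $G$ is a map that sends each $L$-coloring $\varphi$ of $G[S]$ to an $L$-coloring of $G$ extending $\varphi$, together with a set $I(v)\subseteq S$ of \emph{inputs} for each vertex $v$. We require that the color given to $v$ is determined by the restriction of $\varphi$ to $I(v)$, and that $I(s)=\{s\}$ for $s\in S$.
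\end{definition}

Thus a vertex with no inputs can be colored before anything is known about the colors on $S$.

\begin{theorem}\label{Rules}
For every $\Delta$ there are a positive integer $K$ and a function $M:(0,1)\to\mathbb N$ with the following property. Let $G$ be a planar graph of maximum degree at most $\Delta$ with lists $L$, and let $P\subseteq V(G)$. Then there are a set $S\supseteq P$ with $|S|\le K|P|$ and a random extension rule from $S$ to $G$ such that:
\begin{enumerate}
\item[(i)] for each $v\in V(G)$, at most $K$ vertices $s$ satisfy $\Pr[s\in I(v)]>0$;
\item[(ii)] for each $s\in S$ and $\eta\in(0,1)$, at most $M(\eta)$ vertices $v$ satisfy $\Pr[s\in I(v)]>\eta$.
\end{enumerate}
\end{theorem}

It will be essential that $K$ does not depend on $\eta$.

\subsection{Two Coloring Algorithms}

The first algorithm is a variant of the one in~\cite{Postle}.

\medskip
\noindent{\bf Algorithm 1.} Let $G_0=G$ and $t^*=\lfloor C\ln n\rfloor+1$.
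\begin{enumerate}
\item For $t=0,\dots,t^*-1$, let $D_t$ be the union of the deletable pockets of $G_t$, and let $G_{t+1}=G_t-D_t$. Each $v\in D_t$ selects a deletable pocket $H_v$ of $G_t$ that contains it.
\item For all $t$ in parallel, give each $v\in D_t$ one of $O(1)$ labels $\lambda(v)$, so that distinct vertices at distance at most $2C$ in $G[D_t]$ get different labels. The \emph{rank} of $u\in D_t$ is $(t,\min\{\lambda(v):u\in H_v\})$. Ranks are ordered lexicographically, and the vertices of $G_{t^*}$ have rank $\infty$.
\item Collect each component of $G_{t^*}$ at one of its vertices, and color it there.
\item For $v\in D_t$, let $H'_v$ consist of the vertices of $H_v$ of rank $(t,\lambda(v))$. Color $H'_v$ as soon as all its neighbors of higher rank are colored.
\end{enumerate}

The second algorithm needs some constants, which depend only on $\Delta\ge1$. Take $K$ and $M$ from Theorem~\ref{Rules}, and let $\eta=(24K)^{-3}$. For a positive integer $q$, put
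\[
p=1+\frac1q,\qquad \theta=(24K)^q,\qquad \varepsilon=\frac1{(2+K\Delta)\theta},\qquad m=\bigl\lceil c_1(4\Delta/\varepsilon)^2\bigr\rceil .
\]
We fix $q$ so large that $M(\eta)\le2^q$ and $m\le\theta^3$. Then
\begin{equation}\label{Constants}
\theta^{p-1}=24K,\qquad M(\eta)^{p-1}\le2,\qquad \eta\, m^{p-1}\le1.
\end{equation}
A \emph{piece} of a graph is a set $H$ of at most $m$ vertices that induces a connected planar subgraph and satisfies $|N(H)|\le\varepsilon|H|$. Step 2(a) below removes pieces greedily, in the manner of Hassidim, Kelner, Nguyen and Onak~\cite{HKNO}.

\medskip
\noindent{\bf Algorithm 2.} Let $G_0=G$, let $w_0(v)=1$ for all $v$, and let $t^*=\lfloor\log_\theta n\rfloor+1$.
\begin{enumerate}
\item Shorten every list with more than $\max\{k,\Delta+1\}$ colors to that size. Give each vertex one of $O(1)$ labels, so that distinct vertices at distance at most $2m$ get different labels.
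\item For $t=0,\dots,t^*-1$, do the following.
\begin{enumerate}
\item Start with $J=G_t$, and perform $\lceil2(\Delta+1)^m\ln(1/\varepsilon)\rceil$ \emph{sweeps}. A sweep considers the labels in turn. Each vertex with the current label that lies in a piece of the current graph $J$ selects one such piece $H$ containing it, and $H\cup N_J(H)$ is removed from $J$.
\item For each selected $H$, let $P_H$ be the set of its vertices with a neighbor in $G_t-H$. Choose a set $S_H$ with $P_H\subseteq S_H\subseteq H$ and $|S_H|\le K|P_H|$, and an extension rule from $S_H$ to $G[H]$ with inputs $I_t(v)$. Make these choices so as to minimize $\sum_{s\in S_H}w_{t+1}(s)^p$, where
\[
w_{t+1}(s)=\sum_{v:\ s\in I_t(v)}w_t(v).
\]
\item Obtain $G_{t+1}$ from $G_t$ by removing all the sets $H\setminus S_H$. A vertex $v$ of $G_t$ in no selected piece has $I_t(v)=\{v\}$ and $w_{t+1}(v)=w_t(v)$.
\end{enumerate}
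\item Collect each component of $G_{t^*}$ at one of its vertices, and color it there.
\item Concurrently with Steps 2 and 3, each removed vertex takes the color prescribed by its rule as soon as it knows the colors of its inputs. Every color is announced along shortest paths to all vertices within distance $m$. A vertex halts once it has received and forwarded the colors of all vertices within distance $m$ of it, its own included.
\end{enumerate}

\subsection{Outline of Paper}

Section~\ref{SecAnalysis} derives the results of the introduction, assuming Theorem~\ref{Rules}. Theorem~\ref{Structure} is proved in Section~\ref{SecStructure}, and Theorem~\ref{Rules} is deduced from it in Section~\ref{SecRules}.

\section{Algorithm Analysis}\label{SecAnalysis}

We use three standard facts. First, the labels in both algorithms can be computed in $O(\log^*n)$ CONGEST rounds by Linial's algorithm~\cite{Linial}, since the degrees and distances involved are bounded.

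Second, a list $L(v)$ with more than $d(v)+1$ colors can be shortened to any size at least $d(v)+1$ without affecting colorability, because $v$ can be colored last.

Third, a connected graph with $e$ edges can elect a leader, build a spanning tree, and pipeline $O(e+1)$ words to and from the leader in $O(e+1)$ CONGEST rounds, without knowing $e$ (see~\cite{Peleg}). By the last two facts, Step 3 of either algorithm takes $O(e(G_{t^*})+1)$ rounds. That step succeeds because $G_{t^*}$ is a subgraph of an $L$-colorable graph.

\subsection{The Worst Case}

\begin{lemma}\label{AlgOne}
Algorithm 1 finds an $L$-coloring. Apart from Step 3 it takes $O(\log n)$ CONGEST rounds, with an absolute constant.
\end{lemma}

\begin{proof}
In each iteration of Step 1, the vertices of degree at most $C$ in $G_t$ flood their adjacency lists to distance $C$ in the subgraph that they induce. This takes $O(1)$ rounds, and it tells each of them which deletable pockets contain it. The graphs $G[D_t]$ are disjoint, so the computations in Step 2 do not interfere with one another.

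If distinct $u,v\in D_t$ have the same label, then $H_u$ and $H_v$ are disjoint and no edge joins them. Hence the nonempty sets $H'_v$ partition $V(G)\setminus V(G_{t^*})$, and when $H'_v$ is colored, its colored neighbors are exactly its neighbors of higher rank. By (D1), $H'_v$ is deletable in the subgraph induced by the vertices of rank at least $(t,\lambda(v))$. So the coloring extends.

To find the extension, $v$ needs only $k$ colors from each list in $H'_v$ and the colors of at most $C^2$ neighbors. It collects these along $H_v$. Every edge lies in $O(1)$ selected pockets, so this takes $O(1)$ rounds. There are $O(\log n)$ ranks, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Worst}]
By Lemma~\ref{Pockets}, $v(G_{t+1})\le(1-1/C)v(G_t)$ whenever $v(G_t)\ge Cg$. Since $(1-1/C)^{t^*}n<1$, we get $v(G_{t^*})\le Cg$. Euler's formula then gives $e(G_{t^*})=O(g)$, so Step 3 takes $O(g+1)$ rounds. Now apply Lemma~\ref{AlgOne}.
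\end{proof}

For Theorem~\ref{Packing} we localize to balls of logarithmic radius, as is done in~\cite{MPT}.

\begin{proof}[Proof of Theorem~\ref{Packing}]
Suppose that the ball of radius $t^*$ around a vertex $x$ induces a planar subgraph of $G$. We claim that $x\notin V(G_{t^*})$.

Let $Z_t$ consist of the vertices of $G_t$ at distance at most $t^*-t$ from $x$ in $G$, and let $P_t$ consist of those at distance exactly $t^*-t$. A deletable pocket of $G[Z_t]$ that avoids $P_t$ is a deletable pocket of $G_t$. By Lemma~\ref{Pockets}, either $P_t$ or $D_t$ therefore contains at least $|Z_t|/C$ vertices of $Z_t$. Both sets are disjoint from $Z_{t+1}\subseteq Z_t$. Hence $|Z_{t^*}|\le(1-1/C)^{t^*}n<1$, which proves the claim.

Take a maximal set of vertices of $G_{t^*}$ that are pairwise at distance more than $2t^*$ in $G$. By the claim it has at most $\nu(G)$ elements, and every vertex of $G_{t^*}$ is within distance $2t^*$ of one of them. Thus any two vertices in the same component of $G_{t^*}$ are at distance at most $(4t^*+1)\nu(G)$ in $G$. In the LOCAL model we perform Step 3 by letting each vertex explore $G$ until it has seen its whole component of $G_{t^*}$. This takes $O((\nu(G)+1)\log n)$ rounds.
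\end{proof}

\subsection{The Average}

In this subsection the notation refers to Algorithm 2, and implied constants depend on $\Delta$. Let $n_t=v(G_t)$.

\begin{lemma}\label{Count}
For $0\le t\le t^*$ we have $n_t\le n\theta^{-t}+2mg$.
\end{lemma}

\begin{proof}
Suppose that $v(J)\ge mg$ at the start of a sweep. Apply Theorem~\ref{Sep} to $J$ with $\varepsilon/(4\Delta)$ in place of $\varepsilon$. The resulting components $H$ satisfy $\sum_H|N_J(H)|\le\varepsilon v(J)/4$, so those that are not pieces cover at most $v(J)/4$ vertices. Hence at least half of the vertices of $J$ lie in pieces.

If $v$ lies in a piece, then the sweep removes some vertex within distance $m$ of $v$: otherwise the piece is intact when the turn of $v$ comes, and $v$ itself is removed. So the sweep removes at least $v(J)/(2(\Delta+1)^m)$ vertices. It follows that at most $\varepsilon n_t+mg$ vertices remain in $J$ after all the sweeps.

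Sets $H\cup N_J(H)$ that are removed simultaneously are disjoint, by the choice of the labels. Let $X$ be the union of the sets $N_J(H)$. Then $|X|\le\varepsilon n_t$, and every edge of $G_t$ leaving a selected piece ends in $X$. Hence $\sum_H|S_H|\le K\Delta\varepsilon n_t$, and
\[
n_{t+1}\le(2+K\Delta)\varepsilon n_t+mg=n_t/\theta+mg.
\]
The lemma follows since $\theta\ge2$.
\end{proof}

\begin{lemma}\label{Norm}
For $0\le t\le t^*$ we have $\sum_{v\in V(G_t)}w_t(v)^p\le(6K)^tn$.
\end{lemma}

\begin{proof}
Fix a piece $H$ selected in iteration $t$, and let $W=\sum_{v\in H}w_t(v)^p$. It suffices to show that some choice in Step 2(b) gives $\sum_sw_{t+1}(s)^p\le6KW$.

Take the random rule of Theorem~\ref{Rules} for $G[H]$ and $P_H$. Write $w_{t+1}(s)=\alpha(s)+\beta(s)$, where $\alpha(s)$ collects the terms $w_t(v)$ with $\Pr[s\in I(v)]>\eta$ and $\beta(s)$ collects the others. We use the inequality $(y_1+\dots+y_r)^p\le r^{p-1}(y_1^p+\dots+y_r^p)$ for nonnegative reals.

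Each $\alpha(s)$ has at most $M(\eta)$ terms, and each $v$ occurs for at most $K$ vertices $s$. Each $\beta(s)$ has at most $m$ terms, and the expected number of sums $\beta(s)$ in which a given $v$ occurs is at most $K\eta$. By~\eqref{Constants},
\[
\sum_s\alpha(s)^p\le M(\eta)^{p-1}KW\le2KW,\qquad
\mathbb E\sum_s\beta(s)^p\le m^{p-1}K\eta W\le KW.
\]
Since $p\le2$, we have $(\alpha+\beta)^p\le2(\alpha^p+\beta^p)$. So the expectation of $\sum_sw_{t+1}(s)^p$ is at most $6KW$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
No vertex of $H\setminus S_H$ has a neighbor in $G_t-H$. Hence the rules of iteration $t$ extend every $L$-coloring of $G_{t+1}$ to $G_t$, and the algorithm outputs an $L$-coloring of $G$.

An iteration of Step 2 uses only vertices of $G_t$, none of which has halted. It takes $O(1)$ CONGEST rounds, because degrees are bounded and the weights are integers at most $m^{t^*}=n^{O(1)}$. Each edge carries $O(1)$ announcements in the whole execution, so every announcement is delivered in $O(1)$ rounds. By Lemma~\ref{Count}, Step 3 takes $O(g+1)$ rounds. After it, $O(t^*)$ further rounds suffice to color every vertex. This proves (i).

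A \emph{$t$-chain} is a sequence $v_0,\dots,v_t$ with $v_i\in V(G_i)$ for all $i$ and $v_{i+1}\in I_i(v_i)$ for $i<t$. By induction, $w_t(s)$ is the number of $t$-chains ending in $s$. Suppose that no $t$-chain starts at $v$. Then following inputs from $v$ always leads, within $t$ steps, to a vertex that was removed in the first $t$ iterations and has no inputs. Hence $v$ is colored within $O(t+\log^*n)$ rounds.

By H\"older's inequality and Lemma~\ref{Norm}, the number of $t$-chains is
\begin{equation}\label{Holder}
\sum_sw_t(s)\le n_t^{1-1/p}\bigl((6K)^tn\bigr)^{1/p}.
\end{equation}
Suppose that $t\le t^*$ and $g\le n\theta^{-t}$. Then $n_t=O(n\theta^{-t})$ by Lemma~\ref{Count}. Since $\theta^{p-1}=24K$, the right side of~\eqref{Holder} is $O(n4^{-t/p})$, which is $O(n2^{-t})$. An uncolored vertex keeps at most $(\Delta+1)^m$ vertices from halting. So $O(n2^{-t})$ vertices are running after $O(t+\log^*n)$ rounds.

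It remains to consider the other values of $t$. If $g=0$ and $t>t^*$, then (ii) follows from (i). If $g>n$, then (ii) is trivial. If $1\le g\le n$ and $t>t_0=\lfloor\log_\theta(n/g)\rfloor$, we use the bound for $t_0$ and note that $2^{-t_0}\le2(g/n)^{1/\log_2\theta}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Average}]
Summing over $t$ in Theorem~\ref{Main}, we find that the mean halting time is $O\bigl(\log^*n+(g/n)^{1/B}(\log n+g)\bigr)$. For bounded $g$ this is $O(\log^*n)$.

For the randomized algorithm, omit the labels. In place of a sweep, each vertex of $J$ tosses a fair coin, and it takes its turn if it is the only vertex with heads within distance $2m$ in $J$. This happens with probability bounded below by a positive constant. While $v(J)\ge mg$, such a step therefore removes a constant fraction of $J$ in expectation. With a suitable constant number of steps, the proof of Lemma~\ref{Count} gives $\mathbb E\,n_t\le n\theta^{-t}+2mg$.

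Inequality~\eqref{Holder} holds for every outcome. By Jensen's inequality, the expected number of vertices running after $O(t+1)$ rounds is $O(n2^{-t})$ for $t\le t_0=\lfloor\log_\theta(n/(g+1))\rfloor$. All vertices halt within $O(\log n+n_{t^*})$ rounds. The expected mean halting time is thus $O(1+2^{-t_0}\log n+\mathbb E\,n_{t^*})$, which is $O(1)$ for bounded $g$.
\end{proof}

\subsection{The Lower Bound}

\begin{proof}[Proof of Theorem~\ref{Lower}]
Linial~\cite{Linial} proved that coloring trees with any fixed number of colors takes $\Omega(\log n)$ rounds. It remains to prove the bound $\Omega(g)$ for large $g$.

By a theorem of Erd\H{o}s~\cite{Erdos}, some graph of girth at least five is not $k$-colorable. Take a minimal one and delete an edge $xy$. The resulting graph $Q$ is $k$-colorable, and every $k$-coloring of it gives $x$ and $y$ the same color.

Form $G'$ from $2t$ copies of $Q$ by identifying the vertex $y$ of each copy with the vertex $x$ of the next. Form $G''$ in the same way, except that the middle pair is joined by an edge instead of being identified. Both graphs are $k$-colorable, have girth at least five, and have $O(t)$ vertices and edges, and hence Euler genus $O(t)$. So we can take $t=\Omega(g)$ such that both have genus at most $g$ and at most $n$ vertices. Pad them with isolated vertices to order $n$.

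The two ends of the chain must get equal colors in $G'$ and different colors in $G''$. With suitable identifiers, each end has the same view to distance $t$ in both graphs. Hence $t$ rounds do not suffice.
\end{proof}

\section{Planar Structure Theorem}\label{SecStructure}

We obtain the levels by cutting a circle packing at larger and larger scales. Cutting with a random circle is the method of Miller, Teng, Thurston and Vavasis~\cite{MTTV}, which we use in the form given by Har-Peled~\cite{HP}. The study of the scales surrounding a typical disk of a packing goes back to Benjamini and Schramm~\cite{BS}. The point here is that a cut through $b$ disks meets only $O(\sqrt b)$ of them, while taking the hull costs only a constant factor. So the number of surviving disks in a region of the current scale stays bounded.

\begin{proof}[Proof of Theorem~\ref{Structure}]
We may assume that $v(G)\ge3$. The graph $G$ is a subgraph of a plane triangulation whose degrees are bounded in terms of $\Delta$ and whose outer triangle avoids $V(G)$. To obtain one, join the components in a chain, line each face with a new cycle attached in a zigzag, and triangulate the inside of that cycle by another zigzag.

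By Koebe's theorem~\cite{Koebe}, the triangulation is the tangency graph of closed disks $B_v$ with disjoint interiors. Let $x_v$ and $r_v$ be the center and radius of $B_v$. The Ring Lemma of Rodin and Sullivan~\cite{RS} says that if a disk is surrounded by a ring of $d$ tangent disks, then the ratio of its radius to each of theirs is bounded in terms of $d$. So there is $\kappa=\kappa(\Delta)\ge1$ such that $r_u\le\kappa r_v$ for all $uv\in E(G)$. We keep only the disks of $V(G)$, and scale so that all radii are at least $1$.

Fix an integer $b\ge9$ with $49\cdot81\cdot16c\sqrt{7b}\le b$. We construct sets $V(G)=V_0\supseteq V_1\supseteq\cdots$ such that
\begin{equation}\label{Sparse}
\text{every closed disk of radius $2^j$ meets at most $b$ of the disks $B_v$ with $v\in V_j$.}
\end{equation}
For $j=0$ this follows by comparing areas, since each $B_v$ that meets a unit disk contains a unit disk lying within distance $3$ of its center.

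\medskip
\noindent{\bf Choosing the cuts.}
Suppose that $V_j$ satisfies~\eqref{Sparse}. Let $s=2^j$ and $y\in s\Z^2$. The disk of radius $2s$ about $y$ can be covered by seven disks of radius $s$, so it meets at most $7b$ disks of $V_j$. Each of these contains a disk of radius $r'_v=\min\{r_v,s\}$ lying within distance $4s$ of $y$. Hence $\sum (r'_v)^2\le16s^2$.

A circle about $y$ whose radius is uniform in $[s,2s]$ meets $B_v$ with probability at most $2r'_v/s$. By the Cauchy--Schwarz inequality, it meets at most $8\sqrt{7b}$ disks of $V_j$ in expectation. The probability that it meets one of radius less than $s/(56b)$ is at most $1/4$. So we can choose such a circle $\Gamma_y$ that meets at most $16\sqrt{7b}$ disks of $V_j$, all of radius at least $s/(56b)$.

Every point of the plane lies strictly inside some $\Gamma_y$. Let $X_j$ be the set of $v\in V_j$ such that $B_v$ meets some $\Gamma_y$, and put
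\[
V_{j+1}=\hull_{G[V_j]}(X_j).
\]

\noindent{\bf Verifying~\eqref{Sparse}.}
Let $Z_y$ be the set of $v\in V_{j+1}$ such that $B_v$ meets the closed disk bounded by $\Gamma_y$. If $v\in Z_y\setminus X_j$, then $B_v$ lies inside $\Gamma_y$, so all neighbors of $v$ in $V_{j+1}$ belong to $Z_y$. If $v\in Z_y\cap X_j$, then $B_v$ meets one of the at most $81$ circles $\Gamma_{y'}$ with $|y-y'|\le4s$. By~\eqref{Local},
\[
|Z_y|\le c|Z_y\cap X_j|\le81\cdot16c\sqrt{7b}.
\]
A disk of radius $2s$ is covered by the interiors of the at most $49$ circles $\Gamma_y$ with $y$ within distance $3s$ of its center. By the choice of $b$, the set $V_{j+1}$ satisfies~\eqref{Sparse}.

\medskip
\noindent{\bf The levels.}
For large $j$ no disk has radius at least $2^j/(56b)$, so $X_j$ and $V_{j+1}$ are empty. Let $\ell(v)=j$ for $v\in V_j\setminus V_{j+1}$. Then (L3) holds by the definition of the hull, and (L2) holds by~\eqref{Sparse} provided that $a\ge b$.

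Call a component of $G[V_j\setminus V_{j+1}]$ a \emph{cell} of level $j$. The union of its disks is connected and misses all the circles chosen at scale $2^j$. Hence it lies inside one of them, and it has diameter at most $4\cdot2^j$. A path along which the level never decreases visits at most one cell of each level. Summing the diameters of these cells gives (L4).

The same observation gives $r_v\le2^{\ell(v)+1}$. For a lower bound on $r_v$, let $v\in V_{j+1}$, and choose $y$ with $v\in Z_y$. By~\eqref{Local}, the component of $G[V_{j+1}]$ containing $v$ meets $X_j$. A shortest path from $v$ to $X_j$ in this component stays in $Z_y$, so it has at most $b$ vertices. Therefore $r_v\ge\kappa^{-b}2^j/(56b)$. Vertices of level $0$ have $r_v\ge1$.

Thus $r_v/2^{\ell(v)}$ always lies between two positive constants depending only on $\Delta$. Adjacent vertices have radii within a factor $\kappa$ of each other, so (L1) holds for a suitable $a\ge b$.
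\end{proof}

\section{Extension Rules with Few Inputs}\label{SecRules}

We now prove Theorem~\ref{Rules}. If $P=\emptyset$, we take $S=\emptyset$ and any $L$-coloring of the planar graph $G$. So assume that $P\ne\emptyset$, and fix levels and points as in Theorem~\ref{Structure}. As before, a \emph{cell} is a component of the subgraph induced by one level. Implied constants in this section depend only on $\Delta$.

Let $\sigma=20\cdot2^a$, and let $\delta(v)=\min_{u\in P}|x_v-x_u|$. Let $A$ be the set of all ancestors of the vertices $v$ with $\delta(v)\le(\sigma+1)2^{\ell(v)}$. Then $P\subseteq A$, and by (L4),
\begin{equation}\label{InA}
\delta(u)\le(\sigma+9)2^{\ell(u)}\ \text{ if }u\in A,\qquad\quad
\delta(u)>(\sigma+1)2^{\ell(u)}\ \text{ if }u\notin A.
\end{equation}
We extend colorings first from $S$ to $A$, and then from $A$ to $G$.

\begin{lemma}\label{First}
There are a set $S$ with $P\subseteq S\subseteq A$ and $|S|=O(|P|)$, and an extension rule from $S$ to $G[A]$, such that every vertex has $O(1)$ inputs and is an input of $O(1)$ vertices.
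\end{lemma}

\begin{lemma}\label{Second}
There is a random extension rule from $A$ to $G$, with input sets $F(v)$, such that:
\begin{enumerate}
\item[(i)] for each $v$, only $O(1)$ vertices $z$ satisfy $\Pr[z\in F(v)]>0$;
\item[(ii)] for each $z\in A$ and $\eta>0$, the number of vertices $v$ with $\Pr[z\in F(v)]>\eta$ is bounded in terms of $\Delta$ and $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{Rules}]
Let $I'(z)$ denote the inputs in Lemma~\ref{First}. Compose the two rules, and put $I(v)=\b{}igcup_{z\in F(v)}I'(z)$. Part (i) is immediate. For (ii), suppose that $s\in I'(z)$ for exactly $r=O(1)$ vertices $z$. If $\Pr[s\in I(v)]>\eta$, then $\Pr[z\in F(v)]>\eta/r$ for one of them, and Lemma~\ref{Second}(ii) applies.
\end{proof}

In both lemmas, dependence is cut by the following observation.

\begin{lemma}\label{Split}
Let $T$ and $U$ be sets of vertices at distance at least $c(|T|+|U|)$ in a planar graph $G'$. Then there are disjoint sets $T^*\supseteq T$ and $U^*\supseteq U$, with no edge between them, such that $V(G')\setminus(T^*\cup U^*)$ is deletable in $G'$.
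\end{lemma}

\begin{proof}
The hull of $T\cup U$ has at most $c(|T|+|U|)$ vertices, so it contains no path from $T$ to $U$. Let $T^*$ be the union of its components that meet $T$, and let $U^*$ be the rest of it.
\end{proof}

\subsection{Extending from $S$ to $A$}

The set $A$ may be much larger than $P$. We show that the excess lies in long thin tubes, whose middle parts can be colored in advance.

\begin{proof}[Proof of Lemma~\ref{First}]
List $P$ as $p_1,p_2,\dots$ in farthest-point order~\cite{Gonzalez}. That is, each $p_i$ is chosen to maximize the distance $d_i$ from $x_{p_i}$ to the set of earlier points, with $d_1=\infty$. The numbers $d_i$ are non-increasing. For every $j$, each point of $P$ is therefore within distance $2^j$ of some $x_{p_i}$ with $d_i>2^j$. By~\eqref{InA}, we can assign to each $u\in A$ an index $i(u)$ with
\[
d_{i(u)}>2^{\ell(u)}\qquad\text{and}\qquad |x_u-x_{p_{i(u)}}|\le(\sigma+10)2^{\ell(u)}.
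\]

Let $uu'$ be an edge of $G[A]$ with $i=i(u)>i(u')$. By (L1) and (L4),
\[
2^{\ell(u)}<d_i\le|x_{p_i}-x_{p_{i(u')}}|=O(2^{\ell(u)}).
\]
So $i$ determines $\ell(u)$ up to $O(1)$ choices, and then, by (L2), it determines $u$ up to $O(1)$ choices. Hence there are $O(|P|)$ such edges. Let $Y$ consist of $P$ and the ends of these edges. The index $i(u)$ is constant on each component $J$ of $G[A\setminus Y]$. By (L2), each $J$ has at most $a_1=O(1)$ vertices on each level.

Choose a constant integer $h'>2a$ with $(h'-2a)/a\ge2caa_1$, and consider one component $J$. Call an integer \emph{marked} if it is the level of a vertex of $J$ with a neighbor in $Y$. Summed over all $J$, there are $O(|P|)$ marked integers. A \emph{gap} is a maximal interval of unmarked integers, possibly infinite, with at least $2h'$ elements. At each finite end of a gap, the $h'$ elements closest to that end form a \emph{collar}. The rest of the gap is its \emph{core}.

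For each collar, let $R$ be the set of vertices of $J$ with levels in the collar. Let $U\subseteq R$ correspond to the $a$ levels closest to the end of the gap, and let $T\subseteq R$ correspond to the $a$ levels farthest from it. By (L1), the distance between $T$ and $U$ is at least $(h'-2a)/a\ge c(|T|+|U|)$. Take $T^*$ and $U^*$ from Lemma~\ref{Split} applied to $G[R]$. Vertices of $R\setminus(T\cup U)$ have no neighbors in $A\setminus R$, so $R\setminus(T^*\cup U^*)$ is deletable in $G[A]$.

Let $W$ consist of all the sets $T^*$ and, for each $J$, the vertices of $J$ with levels in a core. Let $S$ consist of $Y$, all the sets $U^*$ and, for each $J$, the vertices of $J$ with levels in no gap. Every vertex of $S\cap V(J)$ is within $2h'$ levels of a marked level of $J$. Thus $|S|=O(|P|)$. By (L1) and the choice of $T^*$ and $U^*$, no edge joins $W$ to $S$.

The rule is as follows. Give the planar graph $G[W]$ a fixed $L$-coloring. For each collar, extend to $R\setminus(T^*\cup U^*)$ in a way that depends only on the colors of $U^*$. The sets $R$ are pairwise disjoint and have size $O(1)$, so the inputs are as required.
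\end{proof}

\subsection{Extending from $A$ to $G$}

\begin{proof}[Proof of Lemma~\ref{Second}]
Let $\rho=2^a\sigma+1$. Let $h$ be a large constant integer, to be specified below, with $h>a$ and $2^h\ge\rho$. A \emph{window} is an interval of levels $[j,j+h)$, where $j\ge0$ is a multiple of $h$. Write $\Lambda_j=2^{j+h+a}$.

\medskip
\noindent{\bf Gates.}
For a window $[j,j+h)$ and a point $y\in2^j\Z^2$, the \emph{gate} at $(j,y)$ consists of the following three sets:
\begin{itemize}
\item $T$, the vertices $u$ with $j\le\ell(u)<j+a$ and $|x_u-y|\le\rho2^j$;
\item $R$, the ancestors of vertices of $T$ that have level less than $j+h$;
\item $U$, the vertices of $N(R)$ that have level at least $j+h$.
\end{itemize}
The vertices of $U$ are ancestors of vertices of $T$, and their levels lie in $[j+h,j+h+a)$. By (L4), all points of $R\cup U$ are within distance $5\Lambda_j$ of $y$.

By (L2) and (L4), $|T|+|U|$ is bounded independently of $h$. By (L1), the distance between $T$ and $U$ is at least $(h-a)/a$. We fix $h$ so large that Lemma~\ref{Split} applies to $T$ and $U$ in $G[R\cup U]$, for every gate. Take $T^*$ and $U^*$ from that lemma, and fix an $L$-coloring $\psi$ of the planar graph $G[T^*]$.

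We claim that every $L$-coloring of $G[U]$ extends to an $L$-coloring of $G[R\cup U]$ that agrees with $\psi$ on $T$. Indeed, by (L3) and (D1), it extends to $G[R\cup U]$ one level at a time, from the top down. Keep this extension on $U^*$ only, use $\psi$ on $T^*$, and extend to the deletable set that remains.

\medskip
\noindent{\bf The rule.}
Independently for each window, choose a uniformly random coset of $16\Lambda_j\Z^2$ in $2^j\Z^2$. The gate at $(j,y)$ is \emph{used} if $y$ lies in this coset and $R\cap A=\emptyset$. A gate with $R\cap A=\emptyset$ is thus used with probability $\gamma=4^{-(h+a+4)}$.

The sets $R$ of two used gates in the same window are disjoint. No edge joins them either, since the higher end of such an edge would belong to both.

Given an $L$-coloring of $G[A]$, we color the other vertices one window at a time, from the top down. In each window we first color the set $R$ of each used gate. We do so as a fixed function of the colors on $U$, always agreeing with $\psi$ on $T$. We then color the remaining cells of the window outside $A$, which we call \emph{ordinary}, in order of decreasing level. Each is colored as a fixed function of the colors of its neighbors of higher level.

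After every step, the colored set contains all ancestors of its members. Hence the colored neighbors of a set $R$ are just $U$, and the colored neighbors of an ordinary cell are just its neighbors of higher level. So the procedure succeeds, by the claim above and by (L3).

To record the inputs, draw an arc from each vertex of an ordinary cell to each neighbor of that cell of higher level. For each used gate, draw an arc from each vertex of $R\setminus T$ to each vertex of $U$. No arc leaves $A$, and no arc leaves the set $T$ of a used gate. We may take $F(v)$ to be the set of vertices of $A$ reachable from $v$ along arcs.

Every arc $uu'$ raises the level by at least $1$ and by less than $h+a$. It also satisfies $|x_u-x_{u'}|\le10\cdot2^a\cdot2^{\ell(u')}$. Summing along a directed path, we find that
\begin{equation}\label{Reach}
|x_u-x_v|\le\sigma2^{\ell(u)}\qquad\text{whenever $u$ is reachable from $v$.}
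\end{equation}

\noindent{\bf Proof of (i).}
For $v\in A$ we have $F(v)=\{v\}$. So let $v\notin A$ and $z\in F(v)$, and let $u\notin A$ precede $z$ on a directed path from $v$. By~\eqref{InA} and~\eqref{Reach},
\[
(\sigma+1)2^{\ell(u)}<\delta(u)\le\delta(v)+\sigma2^{\ell(u)},
\qquad
\delta(v)\le\delta(z)+\sigma2^{\ell(z)}\le(2\sigma+9)2^{\ell(z)}.
\]
Since $\ell(z)<\ell(u)+h+a$, it follows that
\begin{equation}\label{Entry}
\frac{\delta(v)}{2\sigma+9}\le2^{\ell(z)}\le2^{h+a}\delta(v).
\end{equation}
This leaves $O(1)$ possible levels for $z$, whatever the random choices are. By~\eqref{Reach} and (L2), there are $O(1)$ possible vertices on each of them.

\medskip
\noindent{\bf Proof of (ii).}
Let $v\notin A$. Say that the window $[j,j+h)$ is \emph{free} for $v$ if $j>\ell(v)$ and $(2\sigma+15)\Lambda_j<\delta(v)$. For such a window, consider the gate at $(j,y)$, where $y$ is a point of $2^j\Z^2$ nearest to $x_v$. Every $u\in R$ satisfies
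\[
\delta(u)\ge\delta(v)-6\Lambda_j>(\sigma+9)2^{\ell(u)},
\]
so $R\cap A=\emptyset$ by~\eqref{InA}. Thus this gate is used with probability $\gamma$, independently for different free windows.

We claim that if it is used, then $F(v)=\emptyset$. Suppose instead that there is a directed path from $v$ to $A$. By~\eqref{Entry}, it ends at level at least $j$. Let $u$ be its first vertex of level at least $j$. An arc from an ordinary cell raises the level by at most $a$, and an arc from a gate ends in the lowest $a$ levels of the next window. Hence $\ell(u)<j+a$. By~\eqref{Reach},
\[
|x_u-y|\le\sigma2^{j+a}+2^j=\rho2^j,
\]
so $u\in T$. But then $u\notin A$ and no arc leaves $u$, a contradiction.

Now fix $z\in A$, and let $v\ne z$ satisfy $\Pr[z\in F(v)]>0$. By~\eqref{Entry}, at least $(\ell(z)-\ell(v))/h-O(1)$ windows are free for $v$. Therefore
\[
\Pr[z\in F(v)]\le(1-\gamma)^{(\ell(z)-\ell(v))/h-O(1)}.
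\]
If this probability exceeds $\eta$, then $0<\ell(z)-\ell(v)=O(\log(2/\eta))$. Also $|x_v-x_z|\le\sigma2^{\ell(z)}$ by~\eqref{Reach}. By (L2), the number of such vertices $v$ is bounded in terms of $\Delta$ and $\eta$.
\end{proof}

\end{document}
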